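\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\calD}{\mathcal D}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Analytic capacity and measurable sets of directions]{Analytic Capacity and Projections in Measurable Sets of Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

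\begin{abstract}
Chang and Tolsa proved that a compact planar set has positive analytic capacity if it carries a measure with $L^2$ projections in an interval of directions. We replace the interval by an arbitrary set of positive measure, assuming only that for some $a>0$ the density of the measure at scale $r$ lies between $\exp(-(\log\frac1r)^{a/10})$ and $(\log\frac1r)^{-a}$. This proves the open direction of Vitushkin's conjecture in a new case, in which the sets have non-$\sigma$-finite length and no self-similarity, doubling or separation is assumed.
\end{abstract}

\maketitle

\section{Introduction}

For $\theta\in[0,\pi)$ and $z\in\CC$, let $\pi_\theta(z)=\mathrm{Re}(e^{-i\theta}z)$. We write $\pi_\theta\mu$ both for the image of a measure $\mu$ under $\pi_\theta$ and for the density of that image, and we normalize $d\theta$ to have total mass 1. The \textbf{Favard length} of a compact set $E\subset\CC$ is
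$$
\Fav(E)=\int|\pi_\theta(E)|\,d\theta .
$$
Its \textbf{analytic capacity} $\gamma(E)$ is the supremum of $|f'(\infty)|$ over all analytic functions $f$ on $\CC\setminus E$ with $|f|\le1$.

Vitushkin conjectured that $\gamma(E)>0$ if and only if $\Fav(E)>0$. For sets of finite length this is true, the last step being due to David \cite{Da}. In general it is false \cite{Ma1}, and Jones and Murai \cite{JM} found a set with $\gamma(E)>0=\Fav(E)$. The remaining implication,
\begin{equation}\label{vit}
\Fav(E)>0\ \Longrightarrow\ \gamma(E)>0,
\end{equation}
is open; see the survey \cite{T2}. The following result of Chang and Tolsa \cite{CT} is our point of departure.

\begin{theorem}\label{CT-thm}\cite{CT}
Let $I\subset[0,\pi)$ be an interval, and let $\mu$ be a nonzero finite measure on a compact set $E$. Then
$$
\gamma(E)\ge c(I)\,\mu(E)^2\Big(\int_I\|\pi_\theta\mu\|_2^2\,d\theta\Big)^{-1}.
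$$
\end{theorem}

The hypothesis of \eqref{vit} does not provide an interval. It provides a set of directions of positive measure, which may be nowhere dense and have structure on every scale. This is also the main difficulty in the Favard length problem for self-similar sets. There, one must bound $L^2$ norms of projections from below on an unknown set of directions. Nazarov, Peres, and Volberg \cite{NPV}, Bond, {\L}aba, and Volberg \cite{BLV}, {\L}aba and Marshall \cite{LM}, and Marshall \cite{Mar} do so by factoring the Fourier transform and studying the zeros of the factors.

For Ahlfors regular sets, Martikainen and Orponen \cite{MO} treated intervals of directions, and D\k{a}browski \cite{D1}, \cite{D2} treated measurable sets. Such sets have finite length. For sets of non-$\sigma$-finite length, the other results we know of require large projections at every scale and location \cite{DV}, \cite{D2}, or concern specific constructions \cite{CDD}. Our main result is of a different kind.

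\begin{theorem}\label{main}
Let $0<a\le1$, and let $\mu$ be a finite measure on a compact set $E\subset\CC$. Assume that for all $z$ in a set of positive $\mu$-measure,
\begin{equation}\label{size}
r\exp\Big(-\big(\log\tfrac1r\big)^{a/10}\Big)\ \le\ \mu(B(z,r))\ \le\ r\big(\log\tfrac1r\big)^{-a}\quad\text{for all sufficiently small }r.
\end{equation}
If $\pi_\theta\mu\in L^2(\RR)$ for all $\theta$ in some set of positive measure, then $\gamma(E)>0$.
\end{theorem}

\begin{remark}
If $a>1/2$, the upper bound in \eqref{size} implies $\gamma(E)>0$ by itself \cite{Ma2}. The theorem covers all remaining exponents $0<a\le1/2$, for which the capacity depends on the geometry of the set (see Section \ref{sec-examples}). The upper bound also forces $E$ to have non-$\sigma$-finite length, so that the theorems of Besicovitch and David do not apply.
\end{remark}

Suppose that $E$ can be covered by $O(r^{-1}(\log\frac1r)^{N})$ discs of radius $r$, for some fixed $N$ and all small $r$. Then the lower bound in \eqref{size} holds $\mu$-almost everywhere, by the Borel--Cantelli lemma. We thus have the following analogue of the Besicovitch projection theorem.

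\begin{corollary}
Let $E$ be a compact set with this covering property and with $\gamma(E)=0$. If $\mu\ne0$ is a measure on $E$ such that $\mu(B(z,r))\le r(\log\frac1r)^{-a}$ for some $a>0$, all $z$, and all small $r$, then $\pi_\theta\mu\notin L^2$ for almost every $\theta$.
\end{corollary}

\begin{remark}
We do not prove \eqref{vit} in general. As in Theorem \ref{CT-thm}, one measure has to serve all the directions under consideration, and we also need \eqref{size}. Section \ref{sec-examples} explains where these assumptions enter.
\end{remark}

The proof has two parts. First, suppose that the Cauchy integral of $\mu$ changes by $\lambda$ over some range of scales. We show that the corresponding piece of $\mu$ has projections of density nearly $\lambda$, on average over any sufficiently large set of directions. For this we deform the Cauchy kernel holomorphically, so that its boundary values depend only on projections, and use the two-constants argument. Complex directions of this kind are used in tomography \cite{No}.

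Second, we show that the densities contributed by different ranges of scales add up. The obstacle is that the oscillation of the projection of one piece might be cancelled by distant pieces. We prove that this can happen only for few directions, unless the piece has large additive energy, and that large additive energy forces it to be straight on most scales. Statements of the latter type go back to Hochman \cite{H}, Dyatlov and Zahl \cite{DZ}, and Cladek and Tao \cite{ClT}. We need a version in which the non-straight scales may be very sparse and may depend on the point. Since the contributions to the density add linearly and those to the Cauchy integral add in $\ell^2$, the Cauchy integral converges.

Section \ref{sec-proof} deduces Theorem \ref{main} from these two statements, which are Propositions \ref{prop-lower} and \ref{prop-upper}. The first is proved in Section \ref{sec-complex}. Section \ref{sec-tools} contains the additive energy estimate and involves no projections. We use it in Section \ref{sec-upper} to prove Proposition \ref{prop-upper}. Section \ref{sec-examples} is devoted to examples and to what remains open.

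\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{Reductions}

Let $\calC_t\mu(z)=\int_{|z-z'|>t}(z-z')^{-1}d\mu(z')$, and let $\calC=\calC_0$ when the integral converges. The \textbf{curvature} of $\mu$ is $c^2(\mu)=\iiint R^{-2}\,d\mu\,d\mu\,d\mu$, where $R$ is the circumradius of the three points. We use two facts about a compactly supported measure $\mu\neq0$ with linear growth, that is, with $\mu(B(z,r))\le Cr$ for all $z$ and $r$ (see \cite{Me}, \cite{MV}, or \cite[Chapters 3 and 4]{T1}):
\begin{itemize}
\item if $\sup_t\|\calC_t\mu\|_{L^2(\mu)}<\infty$, then $c^2(\mu)<\infty$;
\item if $c^2(\mu)<\infty$, then $\gamma(\supp\mu)>0$.
\end{itemize}
We will find a nonzero restriction of $\mu$ with linear growth and finite curvature. Both properties are invariant under invertible linear maps, and so are the hypotheses of the theorem, up to constant factors in \eqref{size}.

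Set $b=a/10$. For some $K$, the set $\{\theta:\|\pi_\theta\mu\|_2\le K\}$ has a density point $\theta_0$. Compress the plane strongly along the kernel of $\pi_{\theta_0}$. In the old coordinates, the new measure $d\theta$ becomes a Poisson kernel concentrating at $\theta_0$. We may therefore assume that
\begin{equation}\label{G}
\|\pi_\theta\mu\|_2\lesssim1\ \text{ for }\theta\in G,\qquad\text{where }\int_Gd\theta\ge1-b.
\end{equation}
Implicit constants may depend on $\mu$ and $a$, but never on the scales.

Let $Q_k(z)$ be the dyadic square of side $2^{-k}$ containing $z$. By Fubini's theorem and the Borel--Cantelli lemma, we can translate the dyadic grid so that for $\mu$-almost every $z$ we have $\dist(z,\partial Q_k(z))\ge k^{-2}2^{-k}$ for all large $k$. Restrict $\mu$ to a compact set of positive measure on which this and \eqref{size} hold uniformly, and normalize it to be a probability measure. Let $F$ be the support of the new $\mu$, and let $\calD_k$ be the family of dyadic squares of side $2^{-k}$ that meet $F$. We call $k$ the generation of these squares. Then \eqref{G} still holds, $\mu$ has linear growth, and for all $k\ge k_0$,
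\begin{gather}
\mu(B(z,2^{-k}))\lesssim k^{-a}2^{-k}\quad\text{for all }z,\label{upper}\\
\dist(z,\partial Q_k(z))\ge k^{-2}2^{-k}\quad\text{for all }z\in F.\label{sep}
\end{gather}
Comparing the two bounds in \eqref{size} for the original measure, we also see that a disc of radius $R\ge2^{-k}$ meets $O(2^kR\exp(k^b))$ squares of $\calD_k$.

From now on $L$ is a large power of 2, and
$$
\sigma=L^{-a},\qquad\lambda=\sigma L^{6b},\qquad j=\lceil4L^b\rceil,\qquad\Lambda=2^j .
$$
Then $\Lambda\ge L^{100}$, and for $L\le k\le2L$,
\begin{equation}\label{cover}
\text{a disc of radius $R\ge2^{-k}$ meets at most $\Lambda2^kR$ squares of $\calD_k$.}
\end{equation}
A \textbf{dyadic interval} will mean a set of integers $(p,p+d]\subset(L,2L]$, where $d$ is a power of 2 dividing $p$.

\subsection{Blocks}

For $Q\in\calD_k$ with $k\ge k_0$, define
$$
m_Q=\frac1{\mu(Q)}\int_Q\int_{\CC\setminus Q}\frac{d\mu(z')\,d\mu(z)}{z-z'},\qquad m_k(z)=m_{Q_k(z)}.
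$$
The kernel is antisymmetric, so $(m_k)$ is a martingale with respect to $\mu$. By \eqref{upper} and \eqref{sep}, the inner integral differs from $\calC_{2^{-k}}\mu(z)$ by $O(k^{-a}\log k)$. By \eqref{upper}, the oscillation of $\calC_{2^{-k}}\mu$ on $Q$ is $O(k^{-a})$. Hence
\begin{equation}\label{mart}
|m_k-\calC_{2^{-k}}\mu|+|m_{k+1}-m_k|\lesssim k^{-a}\log k\quad\text{on }F.
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{goal}
\|m_{2L}-m_L\|_{L^2(\mu)}^2\lesssim L^{-a+9b},
\end{equation}
since the right side is summable over the powers of 2.

\begin{definition}
A \textbf{block} is a pair $B=(Q,l)$ with $Q\in\calD_k$, $k\ge L$, and $k+10<l\le2L$. It is \textbf{active} if
$$
\mu\{z\in Q:|m_l(z)-m_Q|\ge\lambda\}\ge\mu(Q)/10.
$$
A family $\calB$ of blocks is \textbf{disjoint} if the sets $Q\times(k,l]$ are pairwise disjoint. Its \textbf{mass} is $M=\sum_{(Q,l)\in\calB}\mu(Q)$.
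\end{definition}

A disjoint family has $M\le L$. Fix a radial Schwartz function $\varphi\ge0$ on $\CC$ with integral 1 and with $\widehat\varphi$ supported in the unit disc. To a block $B=(Q,l)$ we associate the measure
$$
\nu_B=(\mu|_Q)*\varphi_l,\qquad\varphi_l(z)=4^l\varphi(2^lz).
$$
By Kaufman's identity and \eqref{upper},
\begin{equation}\label{energy}
\int\|\pi_\theta\nu_B\|_2^2\,d\theta=\frac1\pi\iint\frac{d\nu_B(z)\,d\nu_B(z')}{|z-z'|}\lesssim\sigma(l-k)\mu(Q).
\end{equation}

The next two propositions are proved in Sections \ref{sec-complex} and \ref{sec-upper}, respectively.

\begin{proposition}\label{prop-lower}
If $B=(Q,l)$ is active, then
$$
\int_G\int_\RR(\pi_\theta\nu_B)^{3/2}\,dx\,d\theta\gtrsim\lambda^{1/2}L^{-b}\mu(Q).
$$
\end{proposition}

\begin{proposition}\label{prop-upper}
Let $\calB$ be a disjoint family of blocks with mass $M$. For $\theta\in G$ and $B\in\calB$, we can write $\pi_\theta\nu_B=v_{B,\theta}+e_{B,\theta}$ so that
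$$
\sum_{B}\int_G\|v_{B,\theta}\|_2^2\,d\theta\lesssim(1+\sigma L^{3b}M)\log L,\qquad\sum_B\int_G\|e_{B,\theta}\|_1\,d\theta\lesssim L^{-8}.
$$
\end{proposition}

\subsection{Conclusion of the proof}

Let $\calB$ be a disjoint family of active blocks. If $\rho=v+e$ and $\rho\ge0$, then $\rho\le|v|+\min(\rho,|e|)$, hence $\rho^{3/2}\le\rho^{1/2}|v|+\rho|e|^{1/2}$. Apply this to $\rho=\pi_\theta\nu_B$, integrate, and sum over $B$. The two propositions, \eqref{energy}, and the Cauchy--Schwarz inequality give
$$
\lambda L^{-2b}M^2\lesssim M(1+\sigma L^{3b}M)\log L+1.
$$
Since $\lambda L^{-2b}=\sigma L^{4b}\le1$, it follows that
\begin{equation}\label{packing}
M\lesssim M_0:=\sigma^{-1}L^{-4b}\log L .
\end{equation}

We pass from \eqref{packing} to \eqref{goal} by a stopping time argument of John--Nirenberg type. Let $I=(p,l]$ be a dyadic interval. Select the maximal squares $Q$ of generation at least $p$ such that $(Q,l)$ is an active block. Call a square of generation in $[p,l]$ \emph{free} if it is not contained in a selected square. If $S$ is free, then $|m_l-m_S|<\lambda$ on at least nine tenths of $S$. (For generations above $l-11$, this follows from \eqref{mart}.)

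Let $S$ be free, and consider its maximal descendants $S'$ of generation at most $l$ with $|m_{S'}-m_S|\ge2\lambda$. They satisfy $|m_{S'}-m_S|\le3\lambda$. If $S'$ is free, then $|m_l-m_S|>\lambda$ on nine tenths of $S'$. Hence the free squares $S'$ have total measure at most $\mu(S)/9$. Iterating this $\log_2L$ times, we see that
\begin{equation}\label{small-incr}
|m_l-m_p|\le3\lambda\log_2L
\end{equation}
outside the selected squares and a further set of measure at most $L^{-3}$.

The blocks selected for all intervals of a given length form a disjoint family. Let $N(z)$ be the number of dyadic intervals for which \eqref{small-incr} fails at $z$. By \eqref{packing}, $\int N\,d\mu\lesssim M_0\log L$.

Finally, let $t=10\lambda(\log_2L)^2$. Start the martingale at time $L$, and stop it each time it has moved by at least $t$ since the previous stop, and also at time $2L$. Every interval of integers in $(L,2L]$ is a disjoint union of at most $2\log_2L$ dyadic intervals, so there are at most $N+1$ stops. The increments between stops are orthogonal and bounded by $2t$. Therefore
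$$
\|m_{2L}-m_L\|^2_{L^2(\mu)}\lesssim t^2M_0\log L\lesssim\sigma L^{8b}(\log L)^6 .
$$
This proves \eqref{goal} and the theorem. \qed

\section{Complex directions}\label{sec-complex}

\begin{lemma}\label{lemma-complex}
Let $\nu$ be a measure with a nonnegative Schwartz density. Then, with an absolute constant $C$,
$$
\int|\calC\nu|^{1/2}d\nu\le C\exp\int\log\Big(\int_\RR(\pi_\theta\nu)^{3/2}dx\Big)d\theta .
$$
\end{lemma}

\begin{proof}
For $|\zeta|<1$, let
$$
U(z,\zeta)=\int\frac{d\nu(z')}{(z-z')+\zeta\,\overline{(z-z')}} .
$$
This is holomorphic in $\zeta$, and $U(z,0)=\calC\nu(z)$. If $\zeta=se^{2i\theta}$ and $z-z'=e^{i\theta}(x+iy)$, the denominator equals
$$
e^{i\theta}\big((1+s)x+i(1-s)y\big).
$$
For each $y\ne0$, the integral in $x$ is thus a Cauchy integral of a Schwartz function on a line, evaluated at a point that approaches the line as $s\to1$. These Cauchy integrals are bounded by an integrable function of $y$, uniformly in $s$. It follows that $U$ is bounded. By Plemelj's formula, its radial limits exist and satisfy
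$$
|U(z,e^{2i\theta})|\le\tfrac\pi2\big(|H\rho|+\rho\big)(\pi_\theta z),\qquad\rho=\pi_\theta\nu,
$$
where $H$ is the Hilbert transform. Since $H$ is bounded on $L^{3/2}$, H\"older's inequality gives
$$
\int|U(z,e^{2i\theta})|^{1/2}d\nu(z)\le C\int(|H\rho|+\rho)^{1/2}\rho\,dx\le C\int\rho^{3/2}dx .
$$
An integral of log-subharmonic functions is log-subharmonic. Hence $\log\int|U(z,\zeta)|^{1/2}d\nu(z)$ is subharmonic in $\zeta$ and bounded above, and its value at $0$ is at most the mean of its radial limits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
The kernel $\calC\varphi_l(z)$ differs from $z^{-1}\one_{|z|>2^{-l}}$ by $O(2^l(1+2^l|z|)^{-2})$. Hence, by \eqref{upper}, \eqref{sep}, and \eqref{mart},
$$
\calC\nu_B(z')=m_l(z)-m_Q+O(\sigma\log L)\quad\text{if }z\in F\cap Q\text{ and }|z'-z|\le2^{-l}.
$$
As $B$ is active, we get $\int|\calC\nu_B|^{1/2}d\nu_B\gtrsim\lambda^{1/2}\mu(Q)$. Let
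$$
X(\theta)=\frac1{\lambda^{1/2}\mu(Q)}\int_\RR(\pi_\theta\nu_B)^{3/2}dx .
$$
Lemma \ref{lemma-complex} shows that $\int\log X\,d\theta\ge-C$. By \eqref{energy} and the Cauchy--Schwarz inequality, $\int X\,d\theta\lesssim L^{1/2}$. The complement of $G$ has measure at most $b$, so by Jensen's inequality it contributes at most $\frac b2\log L+C$ to $\int\log X\,d\theta$. Therefore $\int_G\log X\,d\theta\ge-\frac b2\log L-C$. Since $G$ has measure at least $1/2$, Jensen's inequality on $G$ yields $\int_GX\,d\theta\gtrsim L^{-b}$.
\end{proof}

\section{Additive energy tools}\label{sec-tools}

\subsection{Defects}

For $S\in\calD_k$ with $L\le k\le2L$, define the \textbf{defect}
$$
\delta(S)=\min_{\ell}\frac{\mu\{z\in S:\dist(z,\ell)>L^{-13}2^{-k}\}}{\mu(S)},
$$
where $\ell$ runs over all lines, and fix a minimizing line $\ell_S$. For $L\le p<i\le2L$, let
\begin{equation}\label{def-A}
A_{p,i}=\Big\{z\in F:\ \sum_{k=p+3j}^{i-8j}\delta(Q_k(z))\ge j^3\Big\}.
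\end{equation}
In words, $A_{p,i}$ consists of the points near which $\mu$ fails to be straight on many scales between $2^{-p}$ and $2^{-i}$. It increases with $i$, and it is empty if $i<p+j^3$.

\begin{proposition}\label{prop-additive}
Let $P\in\calD_p$, $r=2^{-p}$, and $w=2^{-i}$. Then
$$
\mu^4\big\{(z_1,z_2,z_3,z_4)\in P^4:\ z_1\in A_{p,i},\ |z_1-z_2+z_3-z_4|\le w/4\big\}\lesssim\Lambda^{-40}r^3w .
$$
\end{proposition}

Linear growth alone gives the bound $r^3w$. The defects may occupy a very small proportion of the scales, so the proof must lose nothing on the others.

\subsection{Equal views}

Let $k-j\ge L$ and $k+10j\le2L$. A \textbf{window} of generation $k$ is a square $\Omega\ni0$ of side $2^{-k}$, subdivided into cells of side $2^{-k-10j}$. It is \textbf{centered} if it contains $B(0,2^{-k-2})$. The \textbf{view} from $z\in F$ is the probability vector
$$
V_z=\big(\mu(\omega+z)/\mu(\Omega+z)\big)_\omega,
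$$
indexed by the cells $\omega$. We write $\|V-V'\|\in[0,1]$ for the total variation distance. The next lemma says that if most points have the same view, then $\mu$ is straight. Its proof adapts the familiar fact that a nearly translation invariant set is close to a coset of a group; compare \cite{Fo}.

\begin{lemma}\label{lemma-views}
There is an absolute constant $\epsilon>0$ with the following property. Let $\Omega$ be a centered window of generation $k$, let $S\in\calD_{k-j}$, and let $V$ be any probability vector. Put $T=\{z\in F\cap S:\|V_z-V\|\le\epsilon\}$, and let $T^*$ be the union of the squares of $\calD_{k+9j}$ that meet $T$. Then
$$
\mu(S\setminus T^*)\ge\epsilon\int_S\delta(Q_{k+2j}(z))\,d\mu(z).
$$
\end{lemma}

\begin{proof}
We may assume that $\mu(S\setminus T^*)\le\epsilon\mu(S)$. Rescale so that $\Omega$ has side 1. Then the cells have side $\Lambda^{-10}$, and the squares forming $T^*$ have side $\Lambda^{-9}$. By \eqref{sep}, a disc of radius 3 centered in $F\cap S$ meets $F$ only inside $S$. For $z\in T$, let $\nu_z$ be the probability measure on $\Omega$ given by $\nu_z(X)=\mu(X+z)/\mu(\Omega+z)$.

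\smallskip\noindent\emph{Step 1: a base point.}
Covering a disc of radius 3 by sets of diameter less than $1/30$, we get $\int_{B(z',3)}\mu(B(z,\frac1{30}))^{-1}d\mu(z)\le C$ for all $z'$, with $C$ absolute. Hence, for any $X\subset S$,
$$
\int_S\frac{\mu(X\cap B(z,3))}{\mu(B(z,\frac1{30}))}\,d\mu(z)\le C\mu(X).
$$
Take $X=S$ and $X=S\setminus T^*$. By Chebyshev's inequality, there is a point of $T^*$ at which the two integrands are at most $4C$ and $4C\epsilon$, respectively. Let $z_0\in T$ be within $2\Lambda^{-9}$ of that point, and write $\nu_0=\nu_{z_0}$ and $s=1/(4C)$. Then
\begin{equation}\label{base}
\nu_0(B(0,\tfrac1{20}))\ge s,\qquad\nu_0\big(\Omega\setminus(T^*-z_0)\big)\le\epsilon/s .
\end{equation}
We will take $\epsilon$ small in terms of $s$.

\smallskip\noindent\emph{Step 2: differences are almost periods.}
Let $D=(T-T)\cap B(0,\frac1{50})$, and let $X^+$ denote the $4\Lambda^{-10}$-neighborhood of a set $X$. We claim that
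\begin{equation}\label{period}
\nu_0(X^++h)\ge\tfrac s2\,\nu_0(X)-4\epsilon\quad\text{for }h\in D\text{ and }X\subset B(0,\tfrac1{10}).
\end{equation}
Let $X'$ be the $2\Lambda^{-10}$-neighborhood of $X$. Any two views from $T$ are within $2\epsilon$ of each other, so $\nu_z(X)\le\nu_{z'}(X')+2\epsilon$ for all $z,z'\in T$ and all $X$. Now write $h=z'-z$ with $z,z'\in T$. By \eqref{base},
$$
\mu(\Omega+z')\ge\mu(B(z,\tfrac1{10}))\ge\tfrac s2\,\mu(\Omega+z).
$$
Since $X'+h+z=X'+z'$, this gives $\nu_z(X'+h)\ge\frac s2\nu_{z'}(X')$. Comparing both $\nu_z$ and $\nu_{z'}$ with $\nu_0$, we obtain \eqref{period}.

\smallskip\noindent\emph{Step 3: closure under addition.}
Let $h_1,h_2\in D$, and let $X=(T^*-z_0)\cap B(0,\frac1{20})$. Two applications of \eqref{period} give
$$
\nu_0(X^{++}+h_1+h_2)\ge s^3/8-8\epsilon>\epsilon/s .
$$
By \eqref{base}, this set meets $T^*-z_0$. Hence
\begin{equation}\label{closure}
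\dist(h_1+h_2,\,T-T)\le20\Lambda^{-9}.
\end{equation}

\smallskip\noindent\emph{Step 4: small triangles in $T$ are thin.}
Let $S'\in\calD_{k+2j}$ be a descendant of $S$; it has side $\Lambda^{-2}$. Suppose that three points $z,z+h,z+h'$ of $T\cap S'$ span a triangle of area at least $\alpha:=(L^{-13}\Lambda^{-2})^2/100$. The vectors $nh+n'h'$ with integers $0\le n,n'\le\Lambda^2/200$ are then $2\Lambda^{-5/2}$-separated. By \eqref{closure} and induction on $n+n'$, each of them is within $\Lambda^{-7}$ of $D$. Thus $D$ contains a $\Lambda^{-5/2}$-separated set $D'$ with $|D'|\gtrsim\Lambda^4$.

Let $Y=(\supp\nu_0)^+$. Since $D=-D$, \eqref{base} and \eqref{period} show that $\nu_0(Y-g)\ge s^2/4$ for all $g\in D'$. On the other hand, by \eqref{cover}, each point of the plane belongs to $O(\Lambda\cdot\Lambda^{5/2})$ of the sets $Y-g$. Hence $\Lambda^4\lesssim\Lambda^{7/2}$, which is false for large $L$.

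All triangles in $T\cap S'$ therefore have area less than $\alpha$. Considering the line through a diameter of its closure, we see that $T\cap S'$ lies within distance $\sqrt{2\alpha}$ of a line. Then $T^*\cap S'$ lies within $L^{-13}\Lambda^{-2}$ of that line, so that $\delta(S')\mu(S')\le\mu(S'\setminus T^*)$. It remains to sum over $S'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-additive}}

Split the sum in \eqref{def-A} into residue classes modulo $10j$. It suffices to prove the estimate, with $\Lambda^{-41}$ in place of $\Lambda^{-40}$, when $A_{p,i}$ is replaced by
$$
A=\Big\{z:\ \sum_n\delta_n(z)\ge j^2/10\Big\},\qquad\delta_n(z)=\delta(Q_{k_n+2j}(z)).
$$
Here $(k_n)$ is an arithmetic progression with step $10j$, and $p+j\le k_n\le i-10j$.

Let $Z_1,Z_2,Z_3$ be independent random points with law $\nu=\mu|_P/\mu(P)$, and let $W=Z_1-Z_2+Z_3$. Translate the dyadic grid by an independent vector, uniformly distributed in $[0,1)^2$. Let $R_k$ be the square of side $2^{-k}$ in the new grid that contains $W$, and put
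$$
Y=\mu(P\cap R_i)/w\lesssim1 .
$$
A point within $w/4$ of $W$ lies in $R_i$ with probability at least $1/2$. Hence it suffices to show that
\begin{equation}\label{add-goal}
\EE\big[Y\one_A(Z_1)\big]\lesssim e^{-cj^2}.
\end{equation}

The position of the new grid relative to $W$ is uniformly distributed and independent of $(Z_1,Z_2,Z_3)$. In particular, the windows $\Omega_n=R_{k_n}-W$ are independent of $(Z_1,Z_2,Z_3)$. They are centered with probability $1/4$, independently for different $n$. Let $\tau_n$ be the distance between the views from $Z_1$ and $Z_3$ through $\Omega_n$.

\smallskip\noindent\emph{Different views make $Y$ small.}
We use Hellinger affinities, as in Kakutani's theorem on product measures. Condition on the grid and on $y=Z_3-Z_2$. Then $W$ has law $\nu(\cdot-y)$. Let $X_k=\nu(R_k)/\nu(R_k-y)$. By the Cauchy--Schwarz inequality, $X_k^{1/2}$ is a supermartingale with mean at most 1.

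Suppose that $X_{k_n}>0$. Let $V$ be the distribution of $\nu$ among the cells of $R_{k_n}$. The corresponding distribution of $\nu(\cdot-y)$ is the view $V_{Z_1}$. Writing $\tau_{n,1}=\|V-V_{Z_1}\|$, we have
$$
\EE\big[X_{k_n+10j}^{1/2}\,\big|\,R_{k_n}\big]=X_{k_n}^{1/2}\sum_\omega\big(V(\omega)V_{Z_1}(\omega)\big)^{1/2}\le X_{k_n}^{1/2}\exp(-\tau_{n,1}^2/2).
$$
The number $\tau_{n,1}$ is determined by $R_{k_n}$, and $Y\lesssim X_i$ by linear growth. Hence
$$
\EE\Big[Y^{1/2}\exp\Big(\tfrac12\sum_n\tau_{n,1}^2\Big)\Big]\lesssim1,
$$
where the integrand is 0 if $Y=0$. The same holds for $\tau_{n,3}=\|V-V_{Z_3}\|$, with the same vector $V$. Since $\tau_n\le\tau_{n,1}+\tau_{n,3}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{add-1}
\EE\big[Y^{1/2}\exp(\epsilon^2N/8)\big]\lesssim1,\qquad\text{where }N=\#\{n:\tau_n>\epsilon\}.
\end{equation}

\smallskip\noindent\emph{Defects produce different views.}
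Now condition instead on the windows and on $Z_3$. For each $n$ such that $\Omega_n$ is centered, apply Lemma \ref{lemma-views} with $S=Q_{k_n-j}(Z_1)$ and $V=V_{Z_3}$. Let $\eta_n$ be the indicator of the event $Z_1\notin T^*$; this event implies $\tau_n>\epsilon$. Both $\eta_n$ and $\delta_n=\delta_n(Z_1)$ are determined by $Q_{k_n+9j}(Z_1)$, which is the square $S$ of the next step. The lemma gives
$$
\EE\big[e^{\epsilon\delta_n/4-\eta_n}\,\big|\,S\big]\le\EE\big[1+\tfrac\epsilon2\delta_n-\tfrac12\eta_n\,\big|\,S\big]\le1 .
$$
Let $\Sigma$ be the sum of $\delta_n$ over the centered windows. It follows that $\EE\,e^{\epsilon\Sigma/4-N}\le1$. Conditioning on $Z_1$ and using the independence of the centering events, we also have $\EE[\one_A(Z_1)e^{-\epsilon\Sigma/4}]\le e^{-\epsilon j^2/320}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{add-2}
\EE\big[\one_A(Z_1)e^{-N/2}\big]\le e^{-\epsilon j^2/640}.
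\end{equation}
Using \eqref{add-1} where $N\ge\epsilon j^2/640$ and \eqref{add-2} elsewhere, we obtain \eqref{add-goal}. \qed

\section{Proof of Proposition \ref{prop-upper}}\label{sec-upper}

Fix a smooth even function $\psi\ge0$, supported in $\frac12\le|\xi|\le2$, with $\sum_i\psi(2^{-i}\xi)^2=1$ for $\xi\ne0$. Let $\Delta_i$ be the Fourier multiplier on $\RR$ with symbol $\psi(2^{-i}\xi)$. Let $\Pi_i=\sum_{n\le i}\Delta_n^2$, and let $\Phi_i$ be its kernel.

\subsection{Straight pieces}

A long straight piece of $\mu$ has a very large projection in one direction, which may lie outside $G$. We first remove such pieces when they are seen edgewise. Divide $[0,\pi)$, viewed as a circle, into $L^{10}$ equal arcs $J$. For a square $S$ of generation in $[L,2L]$, let $\theta_S$ be the direction for which $\pi_{\theta_S}$ is constant on $\ell_S$. Let $\mu^J$ be obtained from $\mu$ by deleting all squares $S$ with $\dist(\theta_S,J)\le100L^{-10}$, and write $\mu^\theta=\mu^J$ for $\theta\in J$. Each point lies in $L+1$ squares $S$, so that for any $Q$,
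\begin{equation}\label{deleted}
\int(\mu-\mu^\theta)(Q)\,d\theta\lesssim L^{-9}\mu(Q).
\end{equation}

\begin{lemma}\label{lemma-straight}
Let $I=(p,p+d]$ be a dyadic interval, and let $Q$ have generation in $[L,p]$. Then
$$
\sum_{i\in I}\int\big\|\Delta_i\pi_\theta(\mu^\theta|_{Q\setminus A_{p,i}})\big\|_2^2\,d\theta\lesssim\sigma j^3\mu(Q).
$$
\end{lemma}

\begin{proof}
Let $s(z)$ be the largest $i\in I$ with $z\notin A_{p,i}$. The event $k\le s(z)$ is determined by $Q_k(z)$, and
\begin{equation}\label{few}
\sum_{k=p}^{s(z)}\delta(Q_k(z))\le2j^3 .
\end{equation}
Choose functions $\phi_J$ with $\one_J\le\phi_J\le\one_{3J}$ and with Lipschitz constants $O(L^{10})$. The terms of our sum are nonnegative, and the kernels of the operators $\Delta_i^2$ telescope. The sum is therefore at most
\begin{equation}\label{telescope}
\sum_J\iint_{Q\times Q}\int\phi_J(\theta)\,(\Phi_s-\Phi_p)(\pi_\theta(z-z'))\,d\theta\,d\mu^J(z)\,d\mu^J(z'),
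\end{equation}
where $s=\min(s(z),s(z'))$.

Let $R=|z-z'|$, and let $\theta'$ be the direction with $\pi_{\theta'}(z-z')=0$. Then $|\pi_\theta(z-z')|=R|\sin(\theta-\theta')|$. The kernel $\Phi_i$ is an even Schwartz bump of width $w=2^{-i}$ and integral 1, so
$$
\sum_J\Big|\int\phi_J(\theta)\Phi_i(\pi_\theta(z-z'))\,d\theta-\one_{R\ge w}\frac{\phi_J(\theta')}{\pi R}\Big|\lesssim\min\Big(\frac1{R+w},\frac{L^{20}w}{R^2}\Big).
$$
For fixed $z$ and $w$, the integral of the right side over $z'\in Q$ is $O(\sigma\log L)$. We use this with $w=2^{-p}$ and with $w=2^{-s}\in\{2^{-s(z)},2^{-s(z')}\}$. The pairs with $L^{-4}2^{-p}\le R\le2^{-p}$ contribute $O(\sigma\mu(Q)\log L)$ as well. Up to these errors, \eqref{telescope} is at most
$$
\sum_J\iint_{2^{-s}\le R\le L^{-4}2^{-p}}\frac{\phi_J(\theta')}{R}\,d\mu^J(z)\,d\mu^J(z'),
$$
where $z,z'\in Q$.

For a pair in this integral, choose $k$ with $L^3R\le2^{-k}<2L^3R$. Then $p\le k\le s$, and by \eqref{sep} both points lie in one square $S\in\calD_k$. If both were within $L^{-13}2^{-k}$ of $\ell_S$, we would have $\dist(\theta',\theta_S)\le10L^{-10}$. Then $S$ would have been deleted for every $J$ with $\phi_J(\theta')\ne0$. So one of the points, say $z$, is farther than $L^{-13}2^{-k}$ from $\ell_S$. For fixed $z$ and $k$, the integral in $z'$ is $O(\sigma)$. The total is thus bounded by a constant times
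$$
\sigma\int_Q\sum_{k=p}^{s(z)}\one\big\{\dist(z,\ell_{Q_k(z)})>L^{-13}2^{-k}\big\}\,d\mu(z)=\sigma\int_Q\sum_{k=p}^{s(z)}\delta(Q_k(z))\,d\mu(z).
$$
The lemma follows from \eqref{few}.
\end{proof}

\subsection{Distant pieces do not cancel}

For $\theta\in G$, write $f=\pi_\theta\mu^\theta$ and $f_Q=\pi_\theta(\mu^\theta|_Q)$.

\begin{lemma}\label{lemma-cancel}
Let $I=(p,p+d]$ be a dyadic interval, and let $i\in I$. There are functions $\chi=\chi_{\theta,I,i}:\RR\to[0,1]$ such that, for any family of disjoint squares $Q$ of generations in $[L,p-10d]$,
\begin{align}
\sum_Q\int_G\int\chi|\Delta_if_Q|^2\,dx\,d\theta&\lesssim\int_G\Big(\|\Delta_if\|_2^2+\sum_Q\|\Delta_i\pi_\theta(\mu^\theta|_{Q\setminus A_{p,i}})\|_2^2\Big)d\theta+\Lambda^{-1/2},\label{c1}\\
\sum_Q\int_G\int(1-\chi)|\Delta_if_Q|\,dx\,d\theta&\lesssim\Lambda^{-1/2}.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Let $A=A_{p,i}$, $r=2^{-p}$, and $w=2^{-i}$. If $A$ is empty, take $\chi\equiv1$. Otherwise $2^{j^3}\le r/w\le2^d$. For any square $Q$, put
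$$
g_Q=\Delta_i\pi_\theta(\mu^\theta|_{Q\cap A}),\qquad u_Q=\Delta_if_Q-g_Q .
$$
Choose a point $z_P\in F\cap P$ in each $P\in\calD_p$. By linear growth and \eqref{cover},
\begin{equation}\label{pairs}
\iint_{|z-z'|\ge r}\frac{d\mu\,d\mu}{|z-z'|}\lesssim L,\qquad|\calD_p|\lesssim\frac\Lambda r,\qquad\sum_{P'\in\calD_p}\frac r{r+|z_P-z_{P'}|}\lesssim\Lambda L .
\end{equation}

\smallskip\noindent\emph{Step 1: the cutoff.}
We say that $P\in\calD_p$ is \emph{crowded} in direction $\theta$ if $|\pi_\theta(z_P-z_{P'})|\le10\Lambda r$ for more than $\Lambda^5$ squares $P'\in\calD_p$. Let $\widehat a_{P,\theta}$ be the Fourier transform of $\pi_\theta(\mu^\theta|_{P\cap A})$, with the origin placed at $\pi_\theta z_P$. We say that $P$ is \emph{resonant} if
$$
|\widehat a_{P,\theta}(\xi)|>\Lambda^{-5}r\quad\text{for some $\xi$ with }\tfrac12\le w|\xi|\le2 .
$$
Call $P$ \emph{bad} if it is crowded or resonant, and define
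$$
\chi(x)=\min\Big(1,\ \frac{\dist(x,\{\pi_\theta z_P:P\text{ bad}\})}{\Lambda r}\Big).
$$

Resonance is rare. Indeed, $\widehat a_{P,\theta}$ has Lipschitz constant $O(r^2)$, so for a resonant $P$ we have $\int_{1/4\le w|\xi|\le4}|\widehat a_{P,\theta}|^4d\xi\gtrsim\Lambda^{-25}r^3$. Fix $J$, and let $\nu=\mu^J|_{P\cap A}$. Polar coordinates and Proposition \ref{prop-additive} give
$$
\int_J\int_{1/4\le w|\xi|\le4}|\widehat a_{P,\theta}|^4\,d\xi\,d\theta\lesssim w\int_{B(0,4/w)}|\widehat\nu|^4\lesssim\frac{\nu^4\{|z_1-z_2+z_3-z_4|\le w/4\}}w\lesssim\Lambda^{-40}r^3 .
$$
In the middle step, we majorized the indicator of $B(0,4/w)$ by the nonnegative Fourier transform of a bump of height $O(w^{-2})$ supported in $B(0,w/4)$. Summing over $J$, we see that each $P$ is resonant for a set of directions of measure $O(\Lambda^{-14})$.

Consider the squares $P$ for which $\pi_\theta z_P$ is within $2\Lambda r$ of the projected base point of a bad square. If that bad square is crowded, then $|\pi_\theta(z_P-z_{P'})|\le12\Lambda r$ for more than $\Lambda^5$ squares $P'$. By \eqref{pairs}, the mean number of such $P'$ is $O(\Lambda^2L)$, so this happens for a set of $\theta$ of measure $O(\Lambda^{-2})$. A resonant square that is not crowded accounts for at most $\Lambda^5$ squares $P$, each of measure $O(r)$. Hence the squares under consideration have total measure $O(\Lambda^{-2}+\Lambda^{1+5-14})$ on average over $\theta$. The remaining squares contribute $O(w/r)$ to \eqref{c2}, by the decay of the kernel of $\Delta_i$. This proves \eqref{c2}.

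\smallskip\noindent\emph{Step 2: reduction to cross terms.}
Let $g=\sum_Qg_Q$. We have $|\Delta_if|^2\ge\chi\,(2g\,\Delta_if-g^2)$. On expanding the right side, the diagonal terms are
$$
\chi\big(2g_Q(g_Q+u_Q)-g_Q^2\big)=\chi\big(|\Delta_if_Q|^2-u_Q^2\big).
$$
Thus \eqref{c1} will follow if we show that
\begin{equation}\label{cross}
\sum_{(P,P')}\int_G\Big|\int\chi\,g_P\,h_{P'}\,dx\Big|\,d\theta\lesssim\Lambda^{-1/2},
\end{equation}
both for $h_{P'}=\Delta_if_{P'}$ and for $h_{P'}=g_{P'}$. Here $P,P'\in\calD_p$, and the sum runs over the pairs with $P\subset Q$ and $P'\not\subset Q$ for some $Q$ in the family. By \eqref{sep}, all such pairs satisfy
$$
R:=|z_P-z_{P'}|\ge2^{9d}r .
$$

We may replace $\chi(x)$ in \eqref{cross} by $\chi(\pi_\theta z_P)$. Indeed, $\chi$ has Lipschitz constant $1/(\Lambda r)$, so the total error is bounded by a constant times
$$
\frac1\Lambda\iint_{|z-z'|\ge r}\int\frac1w\Big(1+\frac{|\pi_\theta(z-z')|}w\Big)^{-2}d\theta\,d\mu(z)\,d\mu(z')\lesssim\frac L\Lambda .
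$$
The same kernel bound shows that the directions with $|\pi_\theta(z_P-z_{P'})|>4r$ contribute $O(Lw/r)$ in total. Fix $J$. For each pair, let $\Theta\subset J$ be the set of directions with $|\pi_\theta(z_P-z_{P'})|\le4r$; this is an arc of length $O(r/R)$. Let $\Theta'$ be the set of those $\theta\in\Theta\cap G$ for which $P$ is not bad. Since $\chi(\pi_\theta z_P)=0$ for bad $P$, it remains to estimate $\sum_{(P,P')}\int_{\Theta'}|\int g_Ph_{P'}\,dx|\,d\theta$.

\smallskip\noindent\emph{Step 3: one pair.}
As $\theta$ runs through $\Theta$, the projection of $P'$ slides across that of $P$, while the shapes of the two projections hardly change. Let $\widehat a'_{P',\theta}$ be the Fourier transform of the projected measure defining $h_{P'}$, with the origin at $\pi_\theta z_{P'}$. Then $\int g_Ph_{P'}\,dx=H_\theta(\pi_\theta(z_P-z_{P'}))$, where $H_\theta$ is a constant multiple of the Fourier transform of
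$$
\psi(w\xi)^2\,\widehat a_{P,\theta}(\xi)\,\overline{\widehat a'_{P',\theta}(\xi)} .
$$
The measure $\mu^\theta$ does not change on $J$. Hence, for $\theta,\theta_0\in\Theta$,
$$
\|H_\theta-H_{\theta_0}\|_\infty\lesssim\frac{\mu(P)\mu(P')}w\cdot\frac rw\cdot\frac rR .
$$
After integration over $\Theta$ this is $O(2^{-7d}\mu(P)\mu(P')/R)$, and its sum over all pairs is $O(2^{-7d}L)$.

If $\Theta'$ has positive measure, choose $\theta_0\in\Theta'$ at which $\|h_{P'}\|_2^2$ is at most its mean over $\Theta'$. As $P$ is not resonant in direction $\theta_0$, Plancherel's theorem gives $\|H_{\theta_0}\|_2\lesssim\Lambda^{-5}r\|h_{P'}\|_2$, with $h_{P'}$ evaluated at $\theta_0$. On $\Theta$, the derivative of $\theta\mapsto\pi_\theta(z_P-z_{P'})$ has absolute value at least $R/2$. By the Cauchy--Schwarz inequality,
$$
\int_{\Theta'}\big|H_{\theta_0}(\pi_\theta(z_P-z_{P'}))\big|\,d\theta\lesssim\Lambda^{-5}\frac r{R^{1/2}}\Big(\int_{\Theta'}\|h_{P'}\|_2^2\,d\theta\Big)^{1/2}.
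$$

\smallskip\noindent\emph{Step 4: summation.}
By \eqref{pairs}, $\sum_{(P,P')}r^2/R\lesssim\Lambda^2L$. For fixed $P'$ and $\theta$, we have $\theta\in\Theta'$ for at most $\Lambda^5$ squares $P$, because these squares are not crowded. By positivity and \eqref{G},
$$
\sum_{P'}\|h_{P'}\|_2^2\le\sum_{P'}\|\pi_\theta(\mu|_{P'})\|_2^2\le\|\pi_\theta\mu\|_2^2\lesssim1\quad\text{for }\theta\in G.
$$
By the Cauchy--Schwarz inequality, the sum over all pairs is therefore $O(\Lambda^{-5}\cdot\Lambda L^{1/2}\cdot\Lambda^{5/2})$. Adding up the $L^{10}$ arcs $J$, we obtain \eqref{cross}.
\end{proof}

\subsection{Combining the scales}

Let $B=(Q,l)\in\calB$, with $Q\in\calD_k$. Consider the maximal dyadic intervals $(p,p+d]$ with $p-10d\ge k$. They are disjoint, they cover $(k+10,l]$, and there are $O(\log L)$ of them. For $i\in(k+10,l]$, let $I(B,i)$ be the one that contains $i$, and let $\chi_i=\chi_{\theta,I(B,i),i}$.

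The Fourier transform of $\pi_\theta\varphi_l$ is supported in $[-2^l,2^l]$, where the symbol of $\Pi_l$ equals 1. Hence $\pi_\theta\nu_B=v_{B,\theta}+e_{B,\theta}$, with
\begin{align*}
v_{B,\theta}&=(\pi_\theta\varphi_l)*\Big(\Pi_{k+10}f_Q+\sum_{i=k+11}^l\Delta_i(\chi_i\Delta_if_Q)\Big),\\
e_{B,\theta}&=(\pi_\theta\varphi_l)*\Big(\pi_\theta\big((\mu-\mu^\theta)|_Q\big)+\sum_{i=k+11}^l\Delta_i\big((1-\chi_i)\Delta_if_Q\big)\Big).
\end{align*}
For a fixed pair $(I,i)$, the blocks with $I(B,i)=I$ have disjoint squares $Q$, so Lemma \ref{lemma-cancel} applies to them. There are $O(L\log L)$ such pairs. By \eqref{deleted} and \eqref{c2},
$$
\sum_B\int_G\|e_{B,\theta}\|_1\,d\theta\lesssim L^{-9}M+\Lambda^{-1/2}L\log L\lesssim L^{-8}.
$$
Next, $\|\Pi_{k+10}f_Q\|_2^2\lesssim2^k\mu(Q)^2\lesssim\sigma\mu(Q)$. By almost orthogonality,
$$
\|v_{B,\theta}\|_2^2\lesssim\sigma\mu(Q)+\sum_{i=k+11}^l\int\chi_i|\Delta_if_Q|^2dx .
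$$
We integrate over $G$, sum over $B$, and apply \eqref{c1}. Each $i$ belongs to $O(\log L)$ dyadic intervals, and $\sum_i\|\Delta_if\|_2^2\le\|\pi_\theta\mu\|_2^2\lesssim1$ on $G$. The first terms on the right of \eqref{c1} therefore add up to $O(\log L)$. By Lemma \ref{lemma-straight}, the second terms add up to $O(\sigma j^3M\log L)$. Since $j^3\lesssim L^{3b}$, the proposition follows. \qed

\section{Examples and discussion}\label{sec-examples}

\subsection{Size does not determine capacity}

Fix $0<a\le1/2$. Carry out the four-corner construction with squares of side comparable to $4^{-n}n^a$ in the $n$-th generation. The natural measure satisfies $\mu(B(z,r))\approx r(\log\frac1r)^{-a}$ on its support. The support has zero analytic capacity, since $\sum n^{-2a}=\infty$ \cite{MTV}.

Now let $Y\subset\RR$ be a Cantor set whose $n$-th generation consists of $2^n$ intervals of length $\exp(-2^{n/a})$. The natural product measure on $[0,1]\times Y$ obeys the same estimate. Its support has positive analytic capacity, and all but one of its projections are bounded. Nevertheless, $\iint|z-z'|^{-1}d\mu\,d\mu=\infty$.

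Thus the hypotheses of Theorem \ref{main} do not imply finite energy. The energy may be concentrated in the directions of straight pieces, which is why such pieces had to be removed in Section \ref{sec-upper}. A general measure satisfying \eqref{size} can alternate between the two types of behavior, with the scales and the directions of its straight pieces depending on the point.

\subsection{The role of the size assumptions}

The upper bound in \eqref{size} supplies the factor $L^{-a}$ in \eqref{goal}. It absorbs the losses of small powers of $L$, in particular the loss in Proposition \ref{prop-lower} caused by the directions outside $G$. The lower bound is used only through \eqref{cover}. It rules out long ranges of scales on which $F$ looks like a planar lattice. Such a lattice has large additive energy without being straight, so Lemma \ref{lemma-views} would fail for it.

\subsection{Positive Favard length}

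If we know only that $\Fav(E)>0$, then each direction in a set of positive measure has its own measure on $E$ with a bounded projection. These measures may be mutually singular, and a small square may serve only a small set of directions. Proposition \ref{prop-lower} is effective only when $G$ has measure close to 1, and Lemma \ref{lemma-cancel} needs the measure to vary slowly with the direction. A proof of \eqref{vit} along the present lines would have to remove both restrictions, as well as \eqref{size}.

\end{document}
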